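# GLOBAL EXPONENTIAL CONVERGENCE OF MAX-MIN RATE CONTROL NETWORKS WITH DELAYS

Claude

*Autonomous unpublished manuscript*

**Abstract**

In explicit rate protocols such as the Rate Control Protocol (RCP), every link adjusts an advertised rate according to its load, and every flow adopts the smallest rate on its route. We determine which locally stable link laws reach the max-min fair allocation on every network and from every initial condition, in the presence of delays. They are exactly the laws whose single-link step response never undershoots. For these laws the convergence is exponential, even with heterogeneous, time-varying delays and several bottlenecks per route. For every other law we construct a network with equal round-trip times that oscillates forever. Consequently, no constant gain makes the rate-mismatch form of RCP globally convergent on all networks. A renormalized version of its law has this property if and only if the gain is at most $1/e$, whereas the linear stability threshold is $\pi/2$. The convergence proof combines a trapping region with a triangular vector Lyapunov function.

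## 1. Introduction

Max-min fairness is a classical criterion for sharing the capacity of a communication network [1]. Explicit rate protocols, of which RCP [2] is the standard example, pursue it with one number per link. A link raises its advertised rate when it is underloaded and lowers it when it is overloaded. The resulting system is nonlinear, delayed and switched, since the link that limits a flow changes with time.

The available stability results leave out either the delays or the switching. A single link is studied in [3], and a global stability condition for a single link with heterogeneous delays is given in [5]. The closest work on general topologies is that of Voice and Raina [4]. They prove global stability of max-min RCP without delays, and local stability with delays when each route has one bottleneck. The network results of [6], [7] for related protocols also keep the bottlenecks fixed, while [8] gives an example of instability for the protocol XCP. Global results with delays, such as [9], [10], concern sources that react to a sum of link prices. The algorithms of [11], [12] compute max-min rates from explicit records of the allocations of the flows, rather than from measured load. To our knowledge, it has remained open whether a gain rule that is independent of the topology makes max-min rate control globally convergent under delays.

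This work answers the question for link laws that depend on the load. We show that one scalar test is necessary and sufficient for global convergence on all networks. The law of RCP fails the test at every gain, and a small change of the law passes it exactly up to the gain $1/e$. We also obtain a link-by-link gain condition under which unmodified RCP converges globally.

The method comes from the work of Kontorinaki, Karafyllis and Papageorgiou [13] on road traffic. They first bring the state into a trapping region. There, they use the positive and negative parts of the deviations as separate components of a vector Lyapunov function. Acyclicity and one-sided feedback make the comparison system triangular, so that no small-gain condition is needed. Our networks may contain cycles, but the levels of the fair allocation supply an acyclic order. Induction over these levels is a familiar device [11]. The difficulty is that a delay lets an excess of rate produce a later deficit, which closes a loop between the positive and negative parts. We identify exactly when this coupling is absent, and we show that any nonzero coupling can be amplified by a suitable network.

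Section 2 describes the model. The results are stated in Section 3 and proved in Section 4. Section 5 contains an example and Section 6 concludes. The auxiliary lemmas are proved in the Appendix.

**Definitions and Notation.**

* We write $v^+=\max(v,0)$. Differential equations and inequalities hold almost everywhere.
* A *network* is a finite set of links $l$ with capacities $C_l>0$, together with a finite set of flows $r$. Each flow uses a non-empty set of links, and we write $l\in r$. Link $l$ carries $N_l\ge1$ flows.

**Definition 1.1:** *The max-min fair allocation is the unique positive vector $x^*$ such that $\sum_{r\ni l}x_r^*\le C_l$ for all $l$ and every flow has a bottleneck (see [1]). A bottleneck of $r$ is a link $l\in r$ with $\sum_{s\ni l}x_s^*=C_l$ and $x_r^*=\max_{s\ni l}x_s^*$.*

**Definition 1.2:** *A Trapping Region (TR) is a set that contains every solution from some finite time on. This time may depend on the initial condition.*

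## 2. Max-Min Networks with Uncertain Delays and Gains

Link $l$ advertises a rate $R_l(t)\in(0,C_l]$. The rate of flow $r$ on arrival at $l$, and the load of $l$, are

$$x_{r,l}(t)=\min_{k\in r}R_k\big(t-d_{r,k,l}(t)\big),\qquad y_l(t)=\sum_{r\ni l}x_{r,l}(t).\tag{2.1}$$

Here $d_{r,k,l}$ is the travel time from link $k$ back to the source of $r$ and from there to link $l$. Thus $d_{r,l,l}$ is the round-trip time of $r$. The advertised rate obeys

$$\dot R_l(t)=\kappa_l(t)\,R_l(t)\,\varphi_l\big(y_l(t)/C_l\big),\tag{2.2}$$

where the right-hand side is replaced by zero if $R_l=C_l$ and $y_l<C_l$. We call $C_l$ the *ceiling* of $R_l$. Without it, the rate of a permanently underloaded link would diverge. Initial histories are continuous, with values in $(0,C_l]$.

We call $\varphi_l$ the *law* of the link, and we set $\psi_l(v):=-\varphi_l(e^v)$.

**(H1)** *Each law $\varphi:(0,\infty)\to\Re$ is locally Lipschitz and non-increasing, with $\varphi(1)=0$. It is differentiable at $1$, and $\alpha:=-\varphi'(1)\in(0,\pi/2)$.*

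**Remark 1:** The interval $(0,\pi/2)$ is the range in which the single-link linearization $\dot w(t)=-\alpha w(t-1)$ is exponentially stable [15]. Under (H1), $\psi$ is non-decreasing, and on bounded sets $\psi(v)/v$ lies between two positive constants.

**(H2)** *The delays and gains are measurable. There are positive constants $T_l\le T$ and $\kappa_{\min}\le\kappa_{\max}$ such that*

$$0\le d_{r,k,l}(t)\le T,\qquad d_{r,l,l}(t)\le T_l,\qquad \kappa_{\min}\le\kappa_l(t)\le\kappa_{\max}.$$

*Moreover, $\kappa_l(t)\le1/T_l$ whenever $y_l(t)>C_l$.*

**Remark 2:** To satisfy (H2), a link needs only a bound on the round-trip times of its own flows. Its gain during underload may be as large as desired.

A *unit network* is one in which all links use the same law and all delays and gains equal $1$. The rate-mismatch form of RCP, that is, RCP without its queue term, is

$$\varphi_l(z)=\alpha_l(1-z),\qquad \kappa_l(t)=1/\bar\tau_l(t),\tag{2.3}$$

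where $\bar\tau_l(t)$ is an average of the round-trip times of the flows on $l$. With a common gain $\alpha$ and unit delays it gives a unit network, whichever average is used.

For $D>0$, the *step response* $U_D$ of a law is defined by

$$\dot U_D(t)=-\psi\big(U_D(t-1)\big)\ \ (t>0),\qquad U_D(t)=D\ \ (t\le0).\tag{2.4}$$

It is the logarithm of the ratio of advertised rate to fair share, for a single link that starts overloaded by the factor $e^D$.

**(H3)** *Each law is undershoot-free: $U_D(t)>0$ for all $D>0$ and $t\ge0$.*

The constant $1/e$ in the next lemma is classical in oscillation theory [14].

**Lemma 2.1:** *Assume (H1). If $\psi(v)\le v/e$ for all $v\ge0$, then (H3) holds. If $\alpha>1/e$, then (H3) fails.*

The second lemma decouples deficits from excesses. It places no upper bound on $\dot f$, so it applies however the rest of the network throttles the flows of a link.

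**Lemma 2.2:** *Assume (H1), (H3), and let $D,c>0$. There are $M,\sigma>0$ with the following property. Let $f:[-1,\infty)\to(-D,D)$ be locally absolutely continuous and put $\hat f(t)=\max_{[t-1,t]}f$. Suppose that, for $t\ge0$,*

$$\dot f\ge-\psi(\hat f)\ \text{ when }\hat f\ge0,\qquad \dot f\ge-c\hat f\ \text{ when }\hat f<0.\tag{2.5}$$

*Then $f(t)\ge-Me^{-\sigma t}$ for all $t\ge0$.*

## 3. Main Results

We first state that (H3) cannot be dispensed with, even when all round-trip times are equal.

**Proposition 3.1:** *Suppose that a law satisfies (H1) but not (H3). Then some unit network with this law has a solution for which the rate $\min_{l\in r}R_l(t)$ of some flow does not converge to $x_r^*$.*

Under (H3), convergence holds in a strong form.

**Theorem 3.2:** *Consider any network (2.1), (2.2) under (H1), (H2), (H3). There are $M,\sigma>0$, depending only on the network, the laws and the constants in (H2), such that every solution satisfies*

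$$\Big|\min_{k\in r}R_k(t-\theta_k)-x_r^*\Big|\le Me^{-\sigma(t-t_0)}\tag{3.1}$$

*for all flows $r$, all $t\ge0$ and all $\theta_k\in[0,T]$, where $t_0=M\big(1+\max_l\ln(C_l/R_l(0))\big)$.*

The theorem covers every topology, every sequence of bottleneck changes, and different laws on different links. It is stated for the rates of the flows because, when a flow has several bottlenecks, the equilibrium values of the $R_l$ need not be unique. Combining the two statements gives the characterization.

**Theorem 3.3:** *For a law satisfying (H1), the following are equivalent.*

*(a) The law is undershoot-free.*

*(b) Estimate (3.1) holds on every network that uses this law and satisfies (H2).*

*(c) On every unit network with this law, the rates of all solutions converge to $x^*$.*

**Corollary 3.4:** *Let $\alpha\in(0,\pi/2)$. The RCP law $\varphi(z)=\alpha(1-z)$ never has properties (a)–(c). Each of the laws*

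$$\varphi(z)=\alpha\,\frac{1-z}{\max(1,z)},\qquad\qquad \varphi(z)=-\alpha\ln z\tag{3.2}$$

*has them if and only if $\alpha\le1/e$.*

All three laws have the same linearization. The first law in (3.2) differs from RCP only in dividing the mismatch $C_l-y_l$ by $\max(C_l,y_l)$ instead of $C_l$. RCP itself can be made globally convergent by letting the gain depend on local data.

**Corollary 3.5:** *Consider RCP (2.3) on any network with bounded delays. Suppose that the round-trip times on link $l$ lie in $[\tau_l,T_l]$, with $\tau_l>0$. Then (3.1) holds provided that all $\alpha_l$ are positive and*

$$\alpha_l\le\frac{\tau_l}{T_l}\cdot\frac{\ln N_l}{e\,(N_l-1)}\qquad\text{for every link with }N_l\ge2.\tag{3.3}$$

The proof of Theorem 3.2 rests on three lemmas, each stated under (H1), (H2), (H3). The first provides a TR.

**Lemma 3.6:** *There are constants $\underline R_l>0$ such that $\Omega=\prod_l[\underline R_l,C_l]$ is a TR. The entry time is at most a constant multiple of $1+\max_l\ln(C_l/R_l(0))$.*

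Let $\rho_1<\dots<\rho_J$ be the distinct values of $x^*$. Flow $r$ has *level* $j$ if $x_r^*=\rho_j$. Let $n_{j,l}$ be the number of flows of level at least $j$ on link $l$. When $n_{j,l}\ge1$, define the residual share

$$\rho_{j,l}=\frac1{n_{j,l}}\Big(C_l-\sum_{r\ni l,\ x_r^*<\rho_j}x_r^*\Big)\in[\rho_j,C_l].$$

The set $B_j=\{l:\rho_{j,l}=\rho_j\}$ consists exactly of the bottlenecks of the flows of level $j$. The components of the vector Lyapunov function are

$$V^-_{j,l}=(\rho_{j,l}-R_l)^+,\qquad V^+_r=\Big(\min_{k\in r\cap B_j}R_k-\rho_j\Big)^+\quad(r\text{ of level }j).\tag{3.4}$$

Thus deficits are attached to links and excesses to flows.

In the next two lemmas the time origin is placed $T$ units after the entry into $\Omega$. A quantity is *negligible* if its absolute value is at most $Me^{-\sigma t}$, with $M,\sigma>0$ independent of the solution. A level is *settled* if, for all its flows, the left-hand side of (3.1) is negligible uniformly in the $\theta_k$.

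**Lemma 3.7:** *If all levels below $j$ are settled, then $V^-_{j,l}$ is negligible for every link with $n_{j,l}\ge1$.*

**Lemma 3.8:** *If all levels below $j$ are settled and all $V^-_{j,l}$ are negligible, then $V_r^+$ is negligible for every flow of level $j$, and level $j$ is settled.*

## 4. Proof of Main Results

### 4.1. Proof of Proposition 3.1

We build a ring of identical stages around which a drop in rate travels forever. A drop at the input of a stage frees capacity for a large family of flows. These flows overload several links, which undershoot one after another and so produce the next drop.

**Reduction.** Choose $D$ such that $U_D$ has a first zero $t_z$. Then $U_D$ is strictly decreasing on $[0,t_z+1]$. Let $W$ solve

$$\dot W(t)=-\psi\big(\min\{D,W(t-1)\}\big),\qquad W=D\text{ on }[-1,0].$$

It coincides with $U_D$ on $[0,t_z+1]$. We have $\dot W\ge-\psi(D)$, and $\dot W(t)$ has the sign of $-W(t-1)$. Hence $W\ge-\psi(D)$. This bounds $\dot W$ from above, and the same reasoning then bounds $W$ from above.

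A *private* link, meaning one that carries a single flow, is never overloaded. If it starts at its ceiling, it stays there. All private links below are started in this way.

Suppose that $W$ does not tend to $0$. Take $N>\exp(\sup W)$ flows that share a link of capacity $N$, and give each a private link of capacity $e^D$. Then $R=e^W$ on the shared link defines the required solution. From now on we assume that $W(t)\to0$.

**Constants.** Put $b=t_z+\frac12$ and $\zeta=-W(b)/5>0$, so that

$$W\le-5\zeta\quad\text{on }[b,b+\tfrac12].\tag{4.1}$$

Put $\gamma=|\psi(-\zeta/2)|$ and $L=(D+3\zeta+1)/\gamma$. Choose positive integers $m_0<m_1$ with

$$1/m_0\le\psi(D)/4,\qquad \ln(m_1/m_0)\ge L\psi(D).\tag{4.2}$$

The index $m$ ranges over $m_0,\dots,m_1$, and $\mu=\sum_m m$. Choose $\eta\in(0,D)$ with $\eta+\psi(2\eta)<\zeta$.

By Remark 1 and the variation-of-constants formula, there is $\eta'\in(0,\eta)$ with the following property.

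**(S)** If $\dot w(t)=-\psi(w(t-1)+p(t))$ with $|p|\le\eta'$, and $|w|\le\eta'$ on an initial unit interval, then $|w|<\eta$ for as long as the equation holds.

Choose $\theta\ge b+\frac12$ with $|W|\le\eta'/2$ on $[\theta-1,\theta]$, and put $P=\ln(m_1/m_0)/\psi(D)+\theta+1$. Finally, let $n$ be a large integer. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and are uniform over the inputs considered.

**The network.** Each stage consists of:

* $n^2$ *gate* links of capacity $n+\mu e^\zeta$;
* for each $m$, one *relay* link of capacity $n^2me^{3\zeta}$;
* for each gate and each $m$, a group of $m$ *load flows*, each using that gate, relay $m$, and a private link of capacity $e^{D+3\zeta}$;
* $n$ *signal flows*, each using all gates of this stage, all relays of the preceding stage, and a private link of capacity $1$.

All gates of a stage are given the same history, so they remain equal. Write their rate as $e^{3\zeta+g}$ and the rate of relay $m$ as $e^{3\zeta+w_m}$. The load flows through relay $m$ then have rate $e^{3\zeta+\xi_m}$, where $\xi_m=\min\{D,g,w_m\}$.

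Let $a\le0$ be the logarithm of the rate of the signal flows of the stage. We call $a$ its *input*, and define its *output* by

$$\tilde a=\min\{0,\ 3\zeta+\min_m w_m\}.$$

Property (G2) below shows that gates never limit signal flows. The output of a stage is therefore the input of the next. Apart from the ceilings, the equations of a stage are

$$\dot g(t)=-\psi\left(\ln\frac{ne^{a(t-1)}+\sum_m m\,e^{3\zeta+\xi_m(t-1)}}{n+\mu e^\zeta}\right),\tag{4.3}$$

$$\dot w_m(t)=-\psi\left(\ln\Big(e^{\xi_m(t-1)}+\frac{e^{\tilde a(t-1)-3\zeta}}{nm}\Big)\right).\tag{4.4}$$

The ceiling of $g$ is $\ln n+O(1)$, and that of $w_m$ is $\ln(n^2m)$. For $a=0$ there is an equilibrium with $g=-2\zeta$ and all relays at their ceilings.

We start each stage from this equilibrium. For large $n$ and any measurable input $a\le0$, the following properties hold, with $\omega$ a constant multiple of $1/n$ and $c>0$ a constant.

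**(G1)** Always $\dot g\ge-\omega$. If $a(t-1)=0$, then $|\dot g(t)|\le\omega$. Both follow from (4.3), since $\xi_m\le D$.

**(G2)** Always $g\ge-5\zeta/2$. Indeed, $g(t)\le-5\zeta/2$ implies $g(t-1)\le-2\zeta$ by (G1), and then $\dot g(t)\ge0$.

**(G3)** If $a(t-1)\le-\zeta$, then $\dot g(t)\ge\gamma$ unless $g$ is at its ceiling. Indeed, the fraction in (4.3) is then at most $e^{-\zeta/2}$.

**(G4)** If $a=0$ on $[t-2,t]$, all $w_m(t-1)\ge-\zeta$, and $g(t)\ge-\zeta$, then $\dot g(t)\le-c/n$. Indeed, (G1) gives $\xi_m(t-1)\ge-3\zeta/2$ for all $m$.

A *pulse at time $s$* is a non-positive function that vanishes outside $[s,s+P]$ and is at most $-\zeta$ on $[s+b,s+b+L]$. A stage is *armed at time $s$* if all its relays are at their ceilings throughout $[s-1,s]$.

**Claim.** *For large $n$ there is $\Theta\ge P+2$ with the following property. Suppose that a stage is armed at time $s$ and that its input on $[s-1,\infty)$ is a pulse at $s$. Then its output on $[s-1,\infty)$ is a pulse at some time $s'\ge s+1$, and the stage is armed at all times $t\ge s+\Theta$.*

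We prove the Claim in five steps, taking $s=0$.

*Step 1: the gates open.* By (G2), (G3) and the choice of $L$, we have $g(b+L+1)\ge D+1$. By (G1),

$$g\ge D\quad\text{on }[b+L+1,\ b+L+1+1/\omega].\tag{4.5}$$

*Step 2: the relays descend in sequence.* Let $t_m$ be the first positive time at which $w_m=D$. Until then $\xi_m=\min\{D,g\}\in[-3\zeta,D]$, which does not depend on $m$. Let $I\ge0$ solve $\dot I(t)=\psi(\min\{D,g(t-1)\})$ with $I(0)=0$ and reflection at $0$. By (4.4),

$$w_m(t)=\ln(n^2m)-I(t)+O(t/n),\qquad 0\le t\le t_m.$$

We have $I(b+L+2)=O(1)$. By (4.5), $\dot I=\psi(D)$ afterwards, for a time of order $n$. Hence

$$t_{m_0}=\frac{2\ln n}{\psi(D)}+O(1),\qquad t_m-t_{m_0}=\frac{\ln(m/m_0)}{\psi(D)}+o(1).\tag{4.6}$$

By (4.2), $0<t_{m+1}-t_m<\frac12$ for large $n$. Put $s'=t_{m_0}$. Then $s'\ge P+2$, and $\tilde a=0$ on $[-1,s']$.

*Step 3: the undershoots overlap.* By (4.5) and (4.6), $\xi_m=\min\{D,w_m\}$ on $[t_m-1,t_m+\theta]$, and $\xi_m=D$ on $[t_m-1,t_m]$. Integrating (4.4) over successive unit intervals gives

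$$w_m(t_m+t)=W(t)+o(1)\quad\text{uniformly for }t\in[0,\theta].\tag{4.7}$$

By (4.1), $\tilde a\le-\zeta$ on each interval $[t_m+b,t_m+b+\frac12]$. By (4.2) and (4.6), these intervals cover $[s'+b,s'+b+L]$.

*Step 4: the output stops.* Let $t^*$ be the first time after $b+L+1$ at which $g=\eta$. By (4.5) and (4.6), $t^*\ge t_{m_1}+\theta+2$.

On $[t_m+\theta-1,t^*]$ we have $\xi_m=w_m$ whenever $w_m<\eta$. Thus (4.7) and (S), with $p=O(1/n)$, give $|w_m|<\eta$ on this interval. Property (G4) then shows that $t^*=O(n\ln n)$.

Now consider $t\ge t^*$, for as long as all $w_m$ remain at least $-\zeta$. By (G4), $g\le\eta$. Hence $\xi_m\le\eta$ from time $t^*-2$ on, and $\dot w_m\ge-\psi(2\eta)$ from time $t^*-1$ on. If $w_m(t)\le-\eta-\psi(2\eta)$, it follows that $w_m(t-1)\le-\eta$, and then $\dot w_m(t)>0$ by (4.4). Therefore

$$w_m\ge-\eta-\psi(2\eta)>-\zeta,$$

so the value $-\zeta$ is never reached. In particular, $\tilde a=0$ from time $t_{m_1}+\theta\le s'+P$ on. The output is thus a pulse at $s'$.

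*Step 5: the stage is armed again.* By (G4), $g$ falls to $-\zeta$ within a further time $O(n)$ and does not exceed this value again. By (4.4), each $w_m$ then grows at rate at least $\gamma$ until it reaches its ceiling, where it stays. This takes time $O(\ln n)$. The Claim follows, with $\Theta=O(n\ln n)$.

**Closing the ring.** Fix such an $n$ and take a ring of $Q\ge\Theta$ stages. Feed stage $1$ an arbitrary pulse at $s_1=0$. Inductively, feed pulse $j$ to stage $j$ (modulo $Q$), and let pulse $j+1$, at time $s_{j+1}\ge s_j+1$, be the output given by the Claim.

The stage that receives pulse $j$ is armed at $s_j$. For $j\le Q$ it is still at equilibrium, and for $j>Q$ we have $s_j\ge s_{j-Q}+\Theta$. Let this stage follow its response to pulse $j$ on $[s_j,s_{j+Q}]$. Its input and output pulses both end within that interval. Hence, apart from the first pulse, the input of each stage equals the output of its predecessor at all times.

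For $t\ge P+1$ we have therefore obtained a solution of the unit network. Each signal flow has rate $1$ at arbitrarily late times, and rate at most $e^{-\zeta}$ at arbitrarily late times. ◁

**Remark 3:** In the ring every flow has exactly one bottleneck, namely the private link of a signal flow or the gate of a load flow. The oscillation is therefore not caused by ties between bottlenecks.

### 4.2. Proof of Theorem 3.2

By Lemma 3.6 we may move the time origin to $T$ units after the entry into $\Omega$. Order the components (3.4) as follows: deficits of level $1$, excesses of level $1$, deficits of level $2$, and so on. Lemmas 3.7 and 3.8 estimate each group from earlier groups only, and the hypothesis of Lemma 3.7 is empty for $j=1$. By induction, all levels are settled.

Restoring the time origin gives (3.1) after the entry time. Before that time, (3.1) holds for large $M$ because all rates are bounded by the capacities. ◁

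### 4.3. Proof of Theorem 3.3

Theorem 3.2 shows that (a) implies (b). Unit networks satisfy (H2), so (b) implies (c). Proposition 3.1 shows that (c) implies (a). ◁

### 4.4. Proof of Corollaries 3.4 and 3.5

For the RCP law, $U_D(1)=D-\alpha(e^D-1)$, which is negative for large $D$. For the laws (3.2) and $v\ge0$, we have $\psi(v)=\alpha(1-e^{-v})$ and $\psi(v)=\alpha v$, respectively. Both are at most $\alpha v$. Lemma 2.1 and Theorem 3.3 give Corollary 3.4.

For Corollary 3.5, note that $y_l\le N_lC_l$. If $N_l\ge2$, put $\beta_l=\ln N_l/(e(N_l-1))$. Then (2.3) has the same solutions as the system with

$$\varphi_l(z)=\beta_l\big(1-\min\{z,N_l\}\big),\qquad \kappa_l(t)=\frac{\alpha_l}{\beta_l\,\bar\tau_l(t)}.$$

Convexity of the exponential gives $\psi_l(v)\le v/e$ for $v\ge0$, and (3.3) gives $\kappa_l\le1/T_l$. A link with $N_l=1$ is never overloaded, so it can be described by the first law in (3.2), with $\alpha=1/e$ and a rescaled gain. Lemma 2.1 and Theorem 3.2 now apply. ◁

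## 5. Illustrative Example

Consider three links with capacities $2,2,4$ and four flows with routes $\{1,2\}$, $\{2,3\}$, $\{3,1\}$, $\{3\}$. Let the round-trip times be $10$, $40$, $100$ and $20$ ms, respectively. The fair allocation is $x^*=(1,1,1,2)$, with $B_1=\{1,2\}$ and $B_2=\{3\}$. The routes form a cycle and the first flow has two bottlenecks, so a linearization with one fixed bottleneck per flow does not apply.

The proof of Theorem 3.2 treats the components in this order:

1. The deficits $(1-R_1)^+$, $(1-R_2)^+$ and $(\frac43-R_3)^+$.
2. The excesses $(\min\{R_1,R_2\}-1)^+$, $(R_2-1)^+$ and $(R_1-1)^+$.
3. The deficit $(2-R_3)^+$.
4. The excess $(R_3-2)^+$.

Either law in (3.2) gives global exponential convergence with $\alpha=1/e$ and $\kappa_l=1/T_l$, where $(T_1,T_2,T_3)=(100,40,100)$ ms. For unmodified RCP, Corollary 3.5 certifies the gains $(0.025,\,0.063,\,0.040)$.

The difference between the laws appears under heavy overload. Let a single link start at $100$ times its fair share. Under RCP with $\alpha=0.1$, it advertises $100e^{-9.9}\approx0.005$ times the fair share one round trip later. This is the undershoot that the ring of Section 4.1 exploits. Under the logarithmic law with $\alpha=1/e$, it advertises $100^{1-1/e}\approx18.4$ times the fair share, and then approaches that share from above. The guarantee is thus obtained at the price of a slower reaction to large overloads.

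## 6. Concluding Remarks

A locally stable, load-based link law is globally convergent on all delayed max-min networks exactly when its step response has no undershoot. Without undershoot, deficits and excesses form a triangular system, and the strategy of [13] applies on any topology. With undershoot, some network sustains an oscillation.

The results concern the fluid model (2.1), (2.2) and do not cover laws with a dynamic queue term. The oscillating networks are large and use the ceiling $R_l\le C_l$. We have not determined the smallest network on which RCP fails at a given gain, and we do not claim that (3.3) is optimal.

## Appendix

**Proof of Lemma 2.1:** Write $U=U_D$. Suppose that $\psi(v)\le v/e$ for $v\ge0$ and that $U$ has a first zero $t_z$. Let $K>0$ be the maximum of $e^sU(s)$ on $[-1,t_z]$. It is attained at some $s_1\in[0,t_z)$. On $[s_1,t_z]$ we have $\dot U(s)\ge-U(s-1)/e\ge-Ke^{-s}$. Hence $U(t_z)\ge Ke^{-t_z}>0$, a contradiction.

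Now suppose that $\alpha>p>1/e$ and that $U$ stays positive. Then $U$ decreases to $0$, so eventually $\dot U(t)\le-pU(t-1)$. Integration over $[t,t+\frac12]$ gives $U(t)\ge\frac p2U(t-\frac12)$. Thus eventually $U(t-1)/U(t)\le4/p^2$.

On the other hand, if eventually $\dot U\le-\lambda U$, then eventually $U(t-1)\ge e^\lambda U(t)$, and so $\dot U\le-pe^\lambda U$. Starting from $\lambda=0$, the iterates of $\lambda\mapsto pe^\lambda$ tend to infinity, because $pe^\lambda\ge pe\lambda$ and $pe>1$. This contradicts the bound on the ratio. ◁

**Proof of Lemma 2.2:** The function $U=U_D$ is positive and non-increasing. It decays exponentially, since $\dot U\le-\psi(U)$ for $t>0$.

It suffices to consider a time $t\ge1$ with $f(t)<0$. Let $\lambda\ge0$ be the least number such that $f(s)\le U(s-\lambda)$ on $[-1,t]$. It exists because $\lambda=t$ has this property. Then $\hat f(s)\le U(s-1-\lambda)$ on $[0,t]$, and both cases of (2.5) give

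$$\dot f(s)\ge-\psi\big(U(s-1-\lambda)\big)=\dot U(s-\lambda),\qquad \lambda<s\le t.\tag{A.1}$$

Suppose that $\lambda>0$. By minimality, $f(s_1)=U(s_1-\lambda)$ for some $s_1\le t$, and $s_1>\lambda$ because $f<D$. Integrating (A.1) from $s_1$ gives $f(t)\ge U(t-\lambda)>0$, a contradiction.

Hence $\lambda=0$, and $h=U-f$ is non-negative and non-increasing on $[0,t]$. For $s\in[1,t]$ it follows that $\hat f(s)\le U(s-1)-h(s)$. If $\hat f(s)<0$, then $\dot h(s)\le c\hat f(s)$ by (2.5). If $\hat f(s)\ge0$, the same inequality holds because $\dot h\le0$. Therefore

$$\dot h(s)\le-ch(s)+cU(s-1),\qquad 1\le s\le t.$$

Since $h(1)\le2D$, we obtain $-f(t)\le h(t)\le Me^{-\sigma t}$, with constants depending only on $\psi$, $D$ and $c$. ◁

**Proof of Lemma 3.6:** Let $u_l=\ln R_l$ and $\Lambda_l=\psi_l(\ln N_l)$. Since $y_l\le N_lC_l$, (H2) gives $\dot u_l\ge-\Lambda_l/T_l$. Define $\ln\underline R_l=\ln(C_l/N_l)-1-\Lambda_l$.

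If $t\ge T_l$ and $R_l(t)\le\underline R_l$, then $R_l\le C_l/(eN_l)$ on $[t-T_l,t]$. Hence $y_l(t)\le C_l/e$ and $\dot u_l(t)\ge\kappa_{\min}|\psi_l(-1)|$. Since $u_l(T_l)\ge u_l(0)-\Lambda_l$, we conclude that $R_l(t)\ge\underline R_l$ for all

$$t\ge T_l+\frac{\ln(C_l/R_l(0))}{\kappa_{\min}|\psi_l(-1)|}.\qquad◁$$

**Proof of Lemma 3.7:** Fix $l$ and a time $t$, and put

$$\delta=\frac1{n_{j,l}}\ \sup_{s\ge t/2}\ \sum_{r\ni l,\ x_r^*<\rho_j}|x_{r,l}(s)-x_r^*|.$$

As a function of $t$, $\delta$ is negligible. Since $V^-_{j,l}$ is bounded, we may assume that $t$ is so large that $\delta\le\rho_{j,l}/2$.

Set $\rho=\rho_{j,l}-\delta$, $f=\ln(R_l/\rho)$ and $\hat f(s)=\max_{[s-T_l,s]}f$. In $\Omega$ we have $|f|<D$, with $D$ independent of $t$ and of the solution. Every flow on $l$ arrives at rate at most $\rho e^{\hat f(s)}$. Using this bound for the flows of level at least $j$, we get

$$\frac{y_l(s)}{C_l}\le1+\frac{n_{j,l}\,\rho}{C_l}\big(e^{\hat f(s)}-1\big),\qquad s\ge t/2.\tag{A.2}$$

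The coefficient $n_{j,l}\rho/C_l$ lies in $[\rho_1/(2C_l),1]$.

If $\hat f\ge0$, then (A.2) gives $y_l/C_l\le e^{\hat f}$, so $\dot f\ge-\psi_l(\hat f)/T_l$ by (H2). If $\hat f<0$, then $R_l<\rho\le C_l$, so the ceiling is inactive. In that case (A.2) and Remark 1 give $\dot f\ge-c\hat f$, with a uniform $c>0$.

Apply Lemma 2.2 from time $t/2$, with $T_l$ as the unit of time. It gives $f(t)\ge-Me^{-\sigma t/(2T_l)}$. Since $R_l(t)=(\rho_{j,l}-\delta)e^{f(t)}$, the lemma follows. ◁

**Proof of Lemma 3.8:** Below, $\varepsilon$ denotes non-negative negligible functions and $c,K$ denote positive constants. They may change from line to line.

Let $r$ have level $j$. By hypothesis, $R_k\ge\rho_j-\varepsilon$ for all $k\in r$. Moreover, there is $\Delta>0$ such that $R_k\ge\rho_j+\Delta-\varepsilon$ for $k\in r\setminus B_j$.

Let $l\in r\cap B_j$. All flows on $l$ have level at most $j$, and $y_l-C_l=\sum_{s\ni l}(x_{s,l}-x_s^*)$. Each term is at least $-\varepsilon$, so

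$$y_l-C_l\ge(x_{r,l}-\rho_j)^+-\varepsilon.$$

In $\Omega$, Remark 1 gives $\dot R_l\le-c(y_l-C_l)^++K(C_l-y_l)^+$. Therefore

$$\dot R_l\le-c\,(x_{r,l}-\rho_j)^++\varepsilon,\qquad l\in r\cap B_j.\tag{A.3}$$

In particular $\dot R_k\le\varepsilon$ for $k\in r\cap B_j$, and so $R_k(t-d)\ge R_k(t)-\varepsilon$ for $d\in[0,T]$. Together with the bound for $k\in r\setminus B_j$, this gives

$$(x_{r,l}-\rho_j)^+\ge\min\{V_r^+,\Delta\}-\varepsilon\ge cV_r^+-\varepsilon,$$

where the last step uses the boundedness of $V_r^+$.

At almost every time at which $V_r^+>0$, its derivative equals $\dot R_l$ for some $l\in r\cap B_j$. Thus (A.3) yields $\dot V_r^+\le-cV_r^++\varepsilon$, and $V_r^+$ is negligible.

Consequently, at time $t-T$ some $k\in r\cap B_j$ has $R_k\le\rho_j+\varepsilon$. Since $\dot R_k\le\varepsilon$, a bound of the same form holds throughout $[t-T,t]$. This is the upper estimate for $\min_{k\in r}R_k(t-\theta_k)$. The lower estimate was noted at the start of the proof, so level $j$ is settled. ◁
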